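\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{An elementary proof of the stability theorem for algebras of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A38. Secondary: 30D20}

\begin{abstract}
Let $f$ be an entire function of finite order on $\C^n$. Coman and Poletsky
proved that the algebra generated by $f$ and the rational functions contains
all quotients of its elements whose polar varieties are algebraic, unless
$f=q+Re^p$ with $q,R$ rational and $p$ a polynomial. In that case it suffices
to adjoin $e^{-p}$. We give a short proof, in which the deepest analytic fact
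used is Hadamard's description of zero-free entire functions of finite order.
Combined with Picard's theorem, the same proof applies to functions of any order.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns division in the algebra generated by one entire function
$f$ over the field of rational functions. The question is which quotients
$P(f)/Q(f)$ can have their poles confined to an algebraic set.

A subalgebra $\cB$ of an algebra $\cA$ of meromorphic functions is called
{\it stable in} $\cA$ if it contains every quotient of two of its elements
that lies in $\cA$. The first result of this kind is due to Ritt \cite{Ri}:
an entire quotient of exponential sums is again an exponential sum. It was
strengthened by Shields \cite{Sh}. Berenstein and Dostal \cite{BD} obtained a
version on $\C^n$ with rational coefficients.

Write $\cP^n$ for the polynomials and $\cR^n$ for the rational functions on
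$\C^n$. As in \cite{CP}, let $\cM_0^n$ be the algebra of functions $h/D$ with
$h$ entire and $0\ne D\in\cP^n$; these are the meromorphic functions with
algebraic polar variety. We give a new proof of the main theorem of Coman and
Poletsky \cite[Theorem 1.1]{CP}:

\begin{Theorem}\label{T:main}
For every entire function $f$ of finite order on $\C^n$, one of the following
holds:

(i) $\cR^n[f]$ is stable in $\cM_0^n$.

(ii) There is $p\in\cP^n$ such that $\cR^n[f]=\cR^n[e^p]$, and
$\cR^n[e^p,e^{-p}]$ is stable in $\cM_0^n$.
\end{Theorem}

The proof is completed in Section \ref{S:div}. Following
\cite[Lemma 4.3]{CP}, we use B\'ezout's identity to reduce it to Theorem
\ref{T:power}: if $f$ is transcendental, $Q\in\cR^n[w]$ is monic and $Q(f)$ is
invertible in $\cM_0^n$, then $Q$ is a power of a linear polynomial.

The whole difficulty lies in this statement, and we know of two earlier ways
to reach it. In \cite{CP} the equation $Q(f)=Re^p$ is solved asymptotically in
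an angle, by means of indicators, harmonic measure, Phragm\'en--Lindel\"of
theorems and the theory of completely regular growth. The statement can also be
deduced, with no restriction on the order, from the Tumura--Clunie theorem
(see \cite{Cl}, \cite[Theorem 3.9]{Ha}, and \cite{HY} for $\C^n$). That route
requires Nevanlinna theory, including the lemma on the logarithmic derivative
and Clunie's lemma.

We need neither theory, because we factor $Q$ instead of solving for $f$. This
is done in Section \ref{S:inf}. On a complex line, the substitution $z=t^N$
makes the roots of $Q$ single-valued near infinity. If $a_1,a_2$ are two
different roots, then $(f-a_1)/(a_2-a_1)$ omits $0$ and $1$ there, and this
forces $f$ to be a polynomial.

The last step is the finite order case of Picard's theorem. Its few lines of
proof are given in Section \ref{S:pre}, along with two standard facts about
entire functions on $\C^n$. The individual devices are classical. The
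substitution is Puiseux's, the quotient $(f-a_1)/(a_2-a_1)$ is the one used in
Nevanlinna's theorem on three small functions \cite[Theorem 2.5]{Ha}, and the
approach to Picard's theorem through logarithmic derivatives goes back to Borel
\cite{Bo}. Our contribution is the observation that they suffice for Theorem
\ref{T:main}.

\section{Preliminary results}\label{S:pre}

A holomorphic function $u$ on $\C^n$, or on $\Omega_r=\{t\in\C:|t|>r\}$, has
{\it finite order} if $\log|u(z)|\le|z|^k$ for some $k$ and all large $|z|$.
We use two textbook facts.

{\it Cauchy's bound:} the roots of $w^m+c_1w^{m-1}+\dots+c_m$ have modulus at
most $1+\max|c_j|$.

{\it Hadamard's theorem} \cite[Ch.~XI, \S3]{Co}: if $v$ is entire on $\C$ and
$e^v$ has finite order, then $v$ is a polynomial.

\begin{Lemma}\label{L:picard}
A holomorphic function $g$ of finite order on $\Omega_r$ which omits $0$ and
$1$ is meromorphic at $\infty$.
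\end{Lemma}

\begin{proof}
Let $u$ be $g$ or $g-1$. As $u$ has no zeros, $u=t^ke^v$, where $k$ is the
winding number of $u$ and $v$ is holomorphic on $\Omega_r$. Split the Laurent
series as $v=v_++v_-$, with $v_+$ entire and $v_-$ holomorphic at $\infty$.
Then $e^{v_+}=ut^{-k}e^{-v_-}$ has finite order, so $v_+$ is a polynomial.
Hence $u'/u=k/t+v'$ is meromorphic at $\infty$.

Thus $g'/g$ and $g'/(g-1)$ are meromorphic at $\infty$. If $g$ is not
constant, the same is true of their quotient $1-1/g$, and therefore of $g$.
\end{proof}

\begin{Lemma}\label{L:line}
If an entire function $f$ on $\C^n$ is not a polynomial, then through each
point $a$ there is a complex line on which $f$ is not a polynomial.
\end{Lemma}

\begin{proof}
Expand $f(a+z)=\sum f_k(z)$ in homogeneous polynomials. Infinitely many $f_k$
are non-zero, and the union of their zero sets has measure zero. For $b$
outside this union, $f(a+\zeta b)=\sum f_k(b)\zeta^k$ is not a polynomial in
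$\zeta$.
\end{proof}

The next lemma is well known, and \cite{CP} uses it without proof. We include
one for completeness.

\begin{Lemma}\label{L:unit}
If an entire function $u$ is invertible in $\cM_0^n$, then $u=We^p$ with
$W\in\cP^n$ and $p$ entire. If $u$ has finite order, then $p\in\cP^n$.
\end{Lemma}

\begin{proof}
We have $hu=D$, with $h$ entire and $0\ne D\in\cP^n$. After a linear change of
the coordinates $z=(z',z_n)$ we may take $D$ monic in $z_n$. The zeros
$\zeta_j(z')$ of $u(z',\cdot)$, counted with multiplicity, are among those of
$D(z',\cdot)$, so by Cauchy's bound they grow at most polynomially in $z'$.
For $z'$ in a bounded set and $\rho$ large,
$$\sum_j\zeta_j(z')^k=\frac1{2\pi i}\int_{|\zeta|=\rho}
\zeta^k\,\frac{u_{z_n}(z',\zeta)}{u(z',\zeta)}\,d\zeta,\qquad k\ge0.$$
So the number of zeros is constant, and the power sums are entire functions of
polynomial growth, that is, polynomials. By Newton's identities
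$W=\prod_j(z_n-\zeta_j(z'))$ is a polynomial. For each $z'$ the quotient $u/W$
is a zero-free entire function of $z_n$, and Cauchy's formula on the same
circles shows that it is holomorphic in $z$. Hence $u=We^p$ with $p$ entire.

Let $u$ have finite order, and fix $a$ with $W(a)\ne0$. On each line through
$a$ the function $e^p=u/W$ has finite order, so $p$ is a polynomial there.
By Lemma \ref{L:line}, $p\in\cP^n$.
\end{proof}

\section{Algebraic equations near infinity}\label{S:inf}

\begin{Theorem}\label{T:one}
Let $S(z,w)$ be a monic polynomial in $w$ of degree $d\ge2$, with coefficients
in $\cR^1$ and discriminant not identically zero. If $f$ is an entire function
of finite order on $\C$ and $S(z,f(z))\ne0$ for all large $|z|$, then $f$ is a
polynomial.
\end{Theorem}

\begin{proof}
Choose $r>0$ so that for $z\in\Omega_r$ the coefficients of $S$ are
holomorphic, the $d$ roots of $S(z,\cdot)$ are distinct, and $f(z)$ is not one
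of them. The roots continue analytically along every path in $\Omega_r$. One
turn around the origin permutes them, so $N=d!$ turns bring each root back to
itself. Therefore
$$S(t^N,w)=\prod_{j=1}^d\bigl(w-a_j(t)\bigr),\qquad|t|>r^{1/N},$$
where the functions $a_j$ are holomorphic and take distinct values at every
point. By Cauchy's bound they are meromorphic at $\infty$. The function
$$g(t)=\frac{f(t^N)-a_1(t)}{a_2(t)-a_1(t)}$$
is thus holomorphic and of finite order for $|t|>r^{1/N}$, and it omits $0$
and $1$. By Lemma \ref{L:picard} it is meromorphic at $\infty$. Hence
$f(t^N)=a_1+(a_2-a_1)g$ has polynomial growth, and $f$ is a polynomial.
\end{proof}

\section{Division theorems}\label{S:div}

Below, ``invertible'' means invertible in $\cM_0^n$. Note that if a product of
elements of $\cM_0^n$ is invertible, then so is each factor.

\begin{Theorem}\label{T:power}
Let $f$ be an entire function of finite order on $\C^n$ which is not a
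polynomial. If $Q\in\cR^n[w]$ is monic and $Q(f)$ is invertible, then
$Q=(w-q)^m$ for some $q\in\cR^n$ and $m\ge0$.
\end{Theorem}

\begin{proof}
Let $S$ be the product of the distinct monic irreducible factors of $Q$. We
must show that $\deg S\le1$, so suppose that $\deg S\ge2$. The discriminant
$\Delta\in\cR^n$ of $S$ is not zero. Since $S(f)$ is invertible, $hS(f)=D$
with $h$ entire and $0\ne D\in\cP^n$.

Take a point $a$ at which $D$, $\Delta$ and the denominators of the
coefficients of $S$ do not vanish. By Lemma \ref{L:line} there is a line
through $a$ on which $f$ is not a polynomial. On this line the coefficients of
$S$ are rational functions and $\Delta\not\equiv0$. Also $D\not\equiv0$ there,
so $S(f)$ has only finitely many zeros on the line. This contradicts Theorem
\ref{T:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $f$ is a polynomial, then $\cR^n[f]=\cR^n$ is a field and (i) holds. Assume
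that it is not. Let $\cK$ be the field of fractions of $\cR^n[f]$, and put
$\cB=\cK\cap\cM_0^n$. Since $\cK$ is a field, $\cB$ is stable in $\cM_0^n$. It
remains to identify $\cB$.

Write $g\in\cB$ as $P(f)/Q(f)$, where $P,Q\in\cR^n[w]$ are coprime and $Q$ is
monic. Choose $A,B\in\cR^n[w]$ with $AP+BQ=1$. Then
$$1/Q(f)=A(f)g+B(f)\in\cM_0^n,$$
so $Q(f)$ is invertible. There are two cases.

{\em Case 1.} No function $f-q$ with $q\in\cR^n$ is invertible. Then Theorem
\ref{T:power} gives $Q=1$ for every $g\in\cB$. So $\cB=\cR^n[f]$ and (i) holds.

{\em Case 2.} The function $f-q$ is invertible for some $q=q_1/q_0$, where
$q_0,q_1\in\cP^n$. Lemma \ref{L:unit}, applied to $q_0f-q_1$, gives $f-q=Re^p$
with $0\ne R\in\cR^n$ and $p\in\cP^n$. In particular $\cR^n[f]=\cR^n[e^p]$.
For every $g\in\cB$, Theorem \ref{T:power} applied to $(w-q)Q$ shows that $Q$
is a power of $w-q$. As $(f-q)^{-1}\in\cB$, we obtain
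$$\cB=\cR^n[f,(f-q)^{-1}]=\cR^n[e^p,e^{-p}],$$
and (ii) holds.
\end{proof}

The argument also covers functions of infinite order.

\begin{Theorem}\label{T:any}
Theorem \ref{T:main} holds for every entire function $f$ on $\C^n$, provided
that $p$ in (ii) is allowed to be entire.
\end{Theorem}

\begin{proof}
The order of $f$ was used only in applying Lemma \ref{L:picard} and the last
assertion of Lemma \ref{L:unit}. The latter is no longer needed. The former
holds without the hypothesis on the order, by Picard's great theorem
\cite[Ch.~XII, \S4]{Co}: a holomorphic function omits at most one complex
value in a punctured neighborhood of an essential singularity.
\end{proof}

\end{document}
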